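\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dnorm}[1]{\lVert #1 \rVert}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Galois Groups of the Angl\`es--Pellarin Polynomials]{Irreducibility and Galois Groups of the Angl\`es--Pellarin Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M38; Secondary 11G09, 11R32, 11R58}


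\begin{abstract}
We settle the factorization problem for the polynomials $\BB_s$ which express Pellarin's zeta values at $1$ in terms of the Carlitz period. Over every finite field, each nonconstant $\BB_s$ is absolutely irreducible, and its Galois group is the full symmetric group. We also prove that the exceptional zeros of the associated one variable $L$-series have full symmetric Galois group for almost all exponents with a given digit sum.
\end{abstract}

\keywords{Pellarin $L$-series, Tate algebras, Taelman class modules, exceptional zeros, Galois groups}

\maketitle

\section{Introduction}
Fix a finite field $\FF_q$ of characteristic $p$ and an algebraic closure $k$ of $\FF_q$. We write $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q((1/\theta))$, and we let $\CC_\infty$ be a completed algebraic closure of $K_\infty$. The set of monic elements of $A$ of degree $d$ is denoted by $A_{+,d}$. For independent variables $\bt=(t_1,\dots,t_s)$, the Tate algebra over $K_\infty$ is $\TT_s:=\FF_q[\bt]((1/\theta))$. It carries the continuous $\FF_q[\bt]$-algebra endomorphism $\tau$ with $\tau(\theta)=\theta^q$. Finally, $S_n$ is the symmetric group on $n$ letters.

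The zeta values introduced by Pellarin \cite{Pellarin}, and studied in several variables by Angl\`es and Pellarin \cite{AP}, include the series
\[
L_s:=\sum_{d\geq 0}\sum_{a\in A_{+,d}}\frac{a(t_1)\cdots a(t_s)}{a}\in \TT_s.
\]
Choose $\lambda\in\CC_\infty$ with $\lambda^{q-1}=-\theta$. The Carlitz period and the Anderson--Thakur function are
\[
\tilde{\pi}:=\lambda\theta\prod_{j\geq 1}(1-\theta^{1-q^j})^{-1},\qquad
\omega(t):=\lambda\prod_{j\geq 0}(1-t/\theta^{q^j})^{-1}.
\]
Throughout the paper, $r\geq 1$ is an integer and
\[
s=(q-1)r+q.
\]
By the work of Angl\`es and Pellarin \cite[Cor.~21]{AP} and of Angl\`es, Pellarin, and Tavares Ribeiro \cite[Lem.~7.6]{APTR}, the element
\begin{equation}\label{defB}
\BB_s(\bt;\theta):=(-1)^{r+1}\,\frac{L_s\,\omega(t_1)\cdots\omega(t_s)}{\tilde{\pi}}
\end{equation}
lies in $\FF_q[\bt,\theta]$ and is monic of degree $r$ in $\theta$. Its specializations compute Bernoulli--Carlitz numbers \cite[\S 2]{ANDTR}. It is also the characteristic polynomial of the generic class module $H_s$, a deformation over $\TT_s$ of the class modules of Taelman \cite{Taelman} (see \S 2.1). Thus the factors of $\BB_s$ play a role similar to those of a characteristic polynomial in Iwasawa theory.

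Angl\`es, Pellarin, and Tavares Ribeiro point out in \cite[\S 7]{APTR} that little is known about the irreducible factors of these polynomials. Afterwards, Angl\`es and Tavares Ribeiro \cite{ATR} proved that $H_s$ is pseudo-cyclic, in their work on discrete analogues of Greenberg's conjectures. The strongest result known to us is due to Angl\`es, Ngo Dac, and Tavares Ribeiro \cite[Cor.~5.6]{ANDTR}. They showed that $\BB_s$ is square-free, that it is prime to the polynomials $t_1^{q^l}-\theta^{q^n}$, and that it is prime to $P(t_1)\cdots P(t_s)-P$ for each monic prime $P$ of $A$. Our first result (restated as Theorem \ref{generic}) determines the factorization for all $q$ and $r$.

\begin{theorem}\label{intro1}
The polynomial $\BB_s$ is irreducible in $k[\bt,\theta]$. As a polynomial in $\theta$, it is separable, and its Galois group over $k(\bt)$ is $S_r$.
\end{theorem}

Our method also shows that $\BB_s$ has only the simplest possible branching in codimension one. This leads to the following description of the class module (restated as Corollary \ref{classmodule}).

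\begin{corollary}\label{intro2}
The $\FF_q(\bt)[\theta]$-module $H_s\otimes_{\FF_q[\bt]}\FF_q(\bt)$ is simple. The ring $A[\bt]/(\BB_s)$ is a normal domain, and it equals $\End_{A[\bt]}(H_s)$.
\end{corollary}

We deduce Theorem \ref{intro1} from a finer statement in one variable. Let $N$ be a positive integer whose base $q$ digits have sum $s$. Write $N=q^{e_1}+\dots+q^{e_s}$ with $e_1\leq\dots\leq e_s$ according to these digits, and put
\[
B_N(X):=\BB_s(\theta^{q^{e_1}},\dots,\theta^{q^{e_s}};X)\in A[X].
\]
Angl\`es, Ngo Dac, and Tavares Ribeiro \cite{ANDTR} studied the function
\[
\mathcal{L}_N(x):=\sum_{d\geq 0}\sum_{a\in A_{+,d}}\frac{a^N}{a(x)},\qquad x\in\CC_\infty,\quad |x|_\infty>1.
\]
They call a zero of $\mathcal{L}_N$ \emph{exceptional} if it is not one of the trivial zeros $\theta^{q^j}$, where $j\in\ZZ$ and $q^j\leq N$. For $q=p$, they proved that the exceptional zeros are simple and belong to $K_\infty$. The next theorem (see Theorem \ref{special} and Corollary \ref{exceptional}) describes the global field generated by these zeros.

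\begin{theorem}\label{intro3}
Assume that $q^{e_{i+1}-e_i}\geq 8r^4$ for $1\leq i<s$. Then the exceptional zeros of $\mathcal{L}_N$ are the $r$ roots of $B_N$, and the Galois group of $B_N$ is $S_r$, both over $K$ and over $k(\theta)$.
\end{theorem}

For fixed $q$ and $s$, there are asymptotically $n^s/s!$ integers $N<q^n$ with digit sum $s$, and the hypothesis fails for only $O(n^{s-1})$ of them. Hence the conclusion holds for almost all $N$ with digit sum $s$.

The main step is the study of the discriminant of $\BB_s$. When $q-1$ of the variables are set to zero, $\BB_s$ acquires a linear factor, as observed in \cite[\S 2]{ANDTR}. This factor meets the remaining one in double points, and we must show that each of them is smoothed when the variables are restored. We do this by finding absolute values for which every nonzero minor of the matrix of $\theta$ on $H_s$ has a single dominant term. Arguments with dominant terms are familiar from the work of Sheats \cite{Sheats} on the Goss zeta function, and they are used in \cite{ANDTR} to locate the exceptional zeros. Here we need them for eigenvectors as well as for eigenvalues.

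The passage from simple branching to the symmetric group follows the classical argument for Morse polynomials \cite[\S 4.4]{Serre}. To carry it out for $B_N$, we use the fact that all but one of the variables are replaced by $p$-th powers, so that differentiation in $\theta$ becomes a partial derivative. A similar device appears in Poonen's square-free sieve \cite{Poonen}.

The paper is arranged as follows. In \S 2, we write $\BB_s$ as a characteristic polynomial and fix our notation for discriminants. In \S 3, we estimate the minors of the resulting matrix. In \S 4, we prove that the branching is simple. The results above are proved in \S 5.

\section{Notation and Preliminaries}
We write $\sigma_n$ for the $n$-th elementary symmetric polynomial in $t_1,\dots,t_s$, with $\sigma_0=1$ and $\sigma_n=0$ for $n<0$ or $n>s$. We abbreviate $\partial/\partial t_i$ by $\partial_i$ and $\partial/\partial X$ by $\partial_X$. Irreducible factors of polynomials over $k$ are always considered up to multiplication by $k^\times$.

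Given positive real numbers $\rho_1,\dots,\rho_n$, the Gauss norm with radii $\rho_i$ on $k[t_1,\dots,t_n]$ is
\[
\Big\lVert\sum_\nu c_\nu t_1^{\nu_1}\cdots t_n^{\nu_n}\Big\rVert:=\max\{\rho_1^{\nu_1}\cdots\rho_n^{\nu_n}\mid c_\nu\neq 0\}.
\]
It is multiplicative, so it extends to a non-archimedean absolute value on an algebraic closure of $k(t_1,\dots,t_n)$.

\subsection{The Generic Class Module}
Let $\alpha:=(t_1-\theta)\cdots(t_s-\theta)$, and let $\phi$ be the Drinfeld module over $\TT_s$ with $\phi_\theta=\theta+\alpha\tau$. Its exponential is
\[
\exp_\phi=\sum_{j\geq 0}\frac{\alpha\,\tau(\alpha)\cdots\tau^{j-1}(\alpha)}{D_j}\,\tau^j,
\qquad D_j:=\prod_{i=0}^{j-1}(\theta^{q^j}-\theta^{q^i}).
\]
The generic class module is
\[
H_s:=\TT_s/\big(A[\bt]+\exp_\phi(\TT_s)\big),
\]
viewed as an $A[\bt]$-module on which $\theta$ acts by $\phi_\theta$. We use the following result, whose second assertion comes from the class number formula over Tate algebras.

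\begin{theorem}[{Angl\`es, Pellarin, Tavares Ribeiro \cite[Prop.~7.2, Lem.~7.6 and its proof]{APTR}}]\label{classformula}
The $\FF_q[\bt]$-module $H_s$ is free of rank $r$, and the characteristic polynomial of $\phi_\theta$ on $H_s$ is $\BB_s(\bt;X)$.
\end{theorem}

Define
\begin{equation}\label{matrix}
M_r:=\big(\sigma_{qj-i+1}-\delta_{i,j+1}\big)_{1\leq i,j\leq r},\qquad F_r(\bt;X):=\det(XI-M_r),
\end{equation}
where $\delta$ is the Kronecker symbol.

\begin{lemma}\label{charpoly}
We have $\BB_s(\bt;X)=F_r(\bt;X)$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}:=\theta^{-r-1}\FF_q[\bt][[1/\theta]]$. If $w\in\mathcal{N}$ has degree $-n$ in $\theta$, then for $j\geq1$ the degree of the $j$-th term of $\exp_\phi(w)$ minus the degree of $w$ is
\[
(q^j-1)\Big(\frac{s}{q-1}-n\Big)-jq^j\leq \frac{q^j-1}{q-1}-jq^j<0.
\]
By successive approximation, $\exp_\phi(\mathcal{N})=\mathcal{N}$. Put $v_j:=(-1)^j\theta^{j-r-1}$ for $j\in\ZZ$. The class of $v_j$ in $H_s$ vanishes unless $1\leq j\leq r$, and $v_1,\dots,v_r$ generate $H_s$ over $\FF_q[\bt]$. They form a basis by Theorem \ref{classformula}. Now $\alpha=\sum_n(-1)^{s-n}\sigma_n\theta^{s-n}$, we have $s-q(r+1)=-r$, and $s$ is odd when $q$ is odd. It follows that
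\[
\phi_\theta(v_j)=-v_{j+1}+\sum_{i\in\ZZ}\sigma_{qj-i+1}v_i.
\]
Thus $M_r$ is the matrix of $\phi_\theta$ on $H_s$.
\end{proof}

\begin{example}
We have $F_1=X-\sigma_q$ and
\[
F_2=(X-\sigma_q)(X-\sigma_{2q-1})-\sigma_{2q}(\sigma_{q-1}-1).
\]
\end{example}

Suppose that $r\geq2$, and put
\[
m:=s-(q-1)=(q-1)r+1,\qquad \pi:=t_1\cdots t_m.
\]
The variables occurring in $M_{r-1}$ are $t_1,\dots,t_m$. We use a superscript $0$ for the substitution $t_{m+1}=\dots=t_s=0$. Since $qr-i+1>m$ for $i<r$, we have
\begin{equation}\label{block}
M_r^0=\begin{bmatrix} M_{r-1}&0\\ *&\pi\end{bmatrix},\qquad F_r^0=(X-\pi)F_{r-1}.
\end{equation}
The second identity is the specialization formula of \cite[\S 2]{ANDTR}.

\subsection{Discriminants}
Let $x_1,\dots,x_r$ be the roots of $F_r$ in an algebraic closure of $k(\bt)$. Set $\kappa:=2$ if $p$ is odd and $\kappa:=1$ if $p=2$. For $1\leq i\leq s$, define
\begin{align*}
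\Delta_r&:=\prod_{j<l}(x_j-x_l)^\kappa,\\
\Psi_{r,i}&:=\sum_{j<l}(\partial_iF_r)(\bt;x_j)\,(\partial_iF_r)(\bt;x_l)\prod_{n\neq j,l}(\partial_XF_r)(\bt;x_n).
\end{align*}
These expressions are symmetric in the roots, so they belong to $k[\bt]$. The discriminant of $F_r$ is $\Delta_r$ for odd $p$ and $\Delta_r^2$ for $p=2$. The group $S_s$ fixes $\Delta_r$ and permutes the $\Psi_{r,i}$ according to their second index.

For each $n$, the total degree of $F_r$ in the pair $(t_n,X)$ is at most $r$. Hence each root has degree at most $1$ for any extension of the degree function $\deg_{t_n}$. For $r\geq2$ this gives
\begin{equation}\label{degrees}
\deg_{t_n}\Delta_r\leq r^2,\qquad \deg_{t_n}\Psi_{r,i}\leq 2r+(r-2)(r-1)\leq r^2.
\end{equation}

\begin{lemma}\label{doubleroot}
Let $L$ be an algebraically closed extension of $k$, and let $a\in L^s$ be a zero of $\Delta_r$.
\begin{itemize}
\item[(a)] We have $\Psi_{r,i}(a)\neq0$ if and only if $F_r(a;X)$ has one double root $x$ and $r-2$ simple roots, and $(\partial_iF_r)(a;x)\neq0$.
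\item[(b)] If $p$ is odd and $\Psi_{r,i}(a)\neq 0$, then $(\partial_i\Delta_r)(a)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
At least two roots of $F_r(a;X)$, counted with multiplicity, are zeros of its derivative. The term of $\Psi_{r,i}(a)$ indexed by $(j,l)$ vanishes unless the $j$-th and the $l$-th roots are the only such roots. This proves (a).

For (b), translate $X$ so that $x=0$. By Hensel's lemma, we can write $F_r=(X^2+bX+c)g$ over $L[[t_1-a_1,\dots,t_s-a_s]]$, where $b(a)=c(a)=0$ and $g(a;X)$ has simple nonzero roots. Then $\Delta_r$ is a unit times $b^2-4c$. Both $(\partial_i\Delta_r)(a)$ and $(\partial_iF_r)(a;0)$ are therefore equal to $(\partial_ic)(a)$ up to nonzero factors.
\end{proof}

\begin{definition}
A zero $a$ of $\Delta_r$ in an extension of $k$ is \emph{ordinary} if $\Psi_{r,i}(a)\neq0$ for some $i$ and $(\partial_{i'}\Delta_r)(a)\neq0$ for some $i'$.
\end{definition}

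This is an open condition on the hypersurface $\Delta_r=0$, and it is invariant under $S_s$. Exactly one irreducible factor of $\Delta_r$ vanishes at an ordinary zero.

\section{The Matrix $M_r$ over Valued Fields}
In this section, $L$ is an algebraically closed extension of $k$ with a non-archimedean absolute value $|\cdot|$.

\begin{definition}
A point $a\in L^s$ is \emph{admissible for $M_r$, of length $\ell$}, if $(q-1)r+1\leq\ell\leq s$,
\[
|a_1|>\dots>|a_\ell|>0,\qquad a_{\ell+1}=\dots=a_s=0,
\]
and $|a_1\cdots a_{(q-1)j}|>1$ for $1\leq j<r$.
\end{definition}

Fix such a point and write $M:=M_r(a)$. Put $w_n:=|a_1\cdots a_n|$ for $0\leq n\leq\ell$, and $w_n:=0$ for all other integers $n$. Then $|\sigma_n(a)|=w_n$. The last condition in the definition shows that the terms $\delta_{i,j+1}$ in \eqref{matrix} do not affect absolute values. Hence
\begin{equation}\label{entries}
|M_{ij}|=w_{qj-i+1}.
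\end{equation}
We set $d_j:=|M_{jj}|=w_{(q-1)j+1}>0$.

\begin{lemma}\label{minors}
The following statements hold.
\begin{itemize}
\item[(a)] If $i<i'$ and $j<j'$, then $|M_{ij}M_{i'j'}|\geq|M_{ij'}M_{i'j}|$. The inequality is strict when the right hand side is nonzero.
\item[(b)] The minor of $M$ with rows $i_1<\dots<i_n$ and columns $j_1<\dots<j_n$ has absolute value $|M_{i_1j_1}\cdots M_{i_nj_n}|$.
\item[(c)] If $d_1<\dots<d_r$, then the eigenvalues of $M$ have absolute values $d_1,\dots,d_r$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), we may assume that the right hand side is nonzero. Then $qj-i'+1$ and $qj'-i+1$ lie in $[0,\ell]$. The integers $qj-i+1$ and $qj'-i'+1$ lie strictly between them and have the same sum. Since $n\mapsto\log w_n$ is strictly concave on $[0,\ell]\cap\ZZ$, the claim follows from \eqref{entries}.

By (a), a nonzero term in the expansion of a minor becomes strictly larger when an inversion of its permutation is undone. So either all terms vanish, or the diagonal term is strictly larger than all the others. This proves (b).

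In (c), the coefficient of $X^{r-n}$ in the characteristic polynomial is, up to sign, the sum of the principal minors of size $n$. By (b), its absolute value is $d_rd_{r-1}\cdots d_{r-n+1}$. The Newton polygon gives the result.
\end{proof}

The next lemma gives the information that we need about eigenvectors. It makes no assumption on $d_r$.

\begin{lemma}\label{cofactors}
Assume that $d_1<\dots<d_{r-1}$. Let $1\leq j<r$, and let $x\in L$ satisfy $|x|=d_j$.
\begin{itemize}
\item[(a)] The minor of $xI-M$ obtained by deleting row $j$ and column $r$ is nonzero.
\item[(b)] If $\ell=s$, then the minor of $xI-M$ obtained by deleting row $r$ and column $j$ is nonzero.
\end{itemize}
\end{lemma}
\begin{proof}
Write $M[I,J]$ for the submatrix with rows $I$ and columns $J$. The minor in (a) has the form
\[
\sum_{S\subset\{1,\dots,r-1\}\setminus\{j\}}\pm\, x^{r-2-\#S}\det M[S\cup\{r\},S\cup\{j\}].
\]
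Let $i_1<\dots<i_n$ be the elements of $S$ larger than $j$, and put $i_0:=j$ and $i_{n+1}:=r$. By Lemma \ref{minors}(b), the term indexed by $S$ has absolute value
\[
T(S)=d_j^{\,r-2-\#S}\prod_{i\in S,\ i<j}d_i\ \prod_{l=0}^{n}|M_{i_{l+1}i_l}|.
\]
Suppose that $T(S)\neq0$. Removing an element $i<j$ from $S$ multiplies $T(S)$ by $d_j/d_i>1$. Inserting an element $i$ with $i_l<i<i_{l+1}$ also increases $T(S)$ strictly, because Lemma \ref{minors}(a) gives
\[
|M_{i\,i_l}M_{i_{l+1}i}|\geq d_i\,|M_{i_{l+1}i_l}|>d_j\,|M_{i_{l+1}i_l}|.
\]
For $S_0:=\{j+1,\dots,r-1\}$, we have $T(S_0)=d_j^{\,j-1}\prod_{i=j}^{r-1}w_{(q-1)i}\neq0$. Thus the term indexed by $S_0$ strictly dominates all the others, and (a) follows.

Parts (a) and (b) of Lemma \ref{minors} hold for the transpose of $M$ as well. The same argument therefore applies to the minor in (b), now with
\[
T(S_0)=d_j^{\,j-1}\prod_{i=j}^{r-1}|M_{i,i+1}|=d_j^{\,j-1}\prod_{i=j}^{r-1}w_{(q-1)i+q+1}.
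\]
The largest index here is $(q-1)r+2\leq s$. Hence $T(S_0)\neq0$ when $\ell=s$.
\end{proof}

\section{The Discriminant of $\BB_s$}
For $r\geq2$, we keep the notation $m$ and $\pi$ from \S 2.1 and note that $m\geq3$. Define the symmetric polynomial
\[
G:=F_{r-1}(t_1,\dots,t_m;\pi)\in k[t_1,\dots,t_m].
\]
By \eqref{block}, we have
\begin{equation}\label{discspec}
\Delta_r^0=\Delta_{r-1}\,G^\kappa.
\end{equation}
If $b$ is a point with $m$ coordinates, we write $(b,0)$ for the point with $s$ coordinates obtained by appending zeros.

\subsection{The Zeros of $G$}
Choose radii $\rho_1>\dots>\rho_{m-1}>1$, and extend the corresponding Gauss norm to an absolute value on an algebraic closure $L$ of $k(t_1,\dots,t_{m-1})$. For $1\leq j\leq r-1$, put $d_j:=\rho_1\cdots\rho_{(q-1)j+1}$. Put also $\rho:=\rho_1\cdots\rho_{m-1}$. Then $d_1<\dots<d_{r-1}\leq\rho$.

\begin{lemma}\label{rootsofG}
As a polynomial in $t_m$, the polynomial $G$ has degree $r-1$. Its roots $u_1,\dots,u_{r-1}\in L$ can be numbered so that $|u_j|=d_j/\rho$. In particular, they are simple and nonzero.
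\end{lemma}
\begin{proof}
Since $G=\det(\pi I-M_{r-1})$, its degree in $t_m$ is at most $r-1$. If $u\in L$ and $0<|u|<\rho_{m-1}$, then $(t_1,\dots,t_{m-1},u)$ is admissible for $M_{r-1}$. By Lemma \ref{minors}(c), the eigenvalues of $M_{r-1}$ at this point have absolute values $d_1,\dots,d_{r-1}$. Therefore
\[
|G(t_1,\dots,t_{m-1},u)|=\prod_{j=1}^{r-1}\max(\rho|u|,d_j)
\]
provided that $\rho|u|$ is different from all the $d_j$. The value group of $L$ is dense, and $d_j/\rho\leq1<\rho_{m-1}$. Hence $G$ has a root of absolute value $d_j/\rho$ for each $j$.
\end{proof}

\begin{proposition}\label{nodes}
Let $b:=(t_1,\dots,t_{m-1},u_j)$, where $1\leq j\leq r-1$. Then $\Delta_{r-1}(b)\neq0$, and $a:=(b,0)$ is an ordinary zero of $\Delta_r$.
\end{proposition}
\begin{proof}
The point $b$ is admissible for $M_{r-1}$ and has no zero coordinate. The point $a$ is admissible for $M_r$, of length $m$. Write $M':=M_{r-1}(b)$, $M:=M_r(a)$ and $x:=\pi(b)$, so that $|x|=d_j$. The eigenvalues of $M'$ are distinct by Lemma \ref{minors}(c), and hence $\Delta_{r-1}(b)\neq0$. Since $G(b)=0$, one of these eigenvalues is $x$. By \eqref{block}, the polynomial $F_r(a;X)$ has the double root $x$ and $r-2$ simple roots.

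We now compute $(\partial_sF_r)(a;x)$. The last column of $xI-M$ is zero, so the cofactors of all entries outside this column vanish. Let $C_i$ be the cofactor of the $(i,r)$ entry. Differentiating the determinant gives
\[
(\partial_sF_r)(a;x)=-\sum_{i=1}^rC_i\,(\partial_s\sigma_{qr-i+1})(a).
\]
Here $C_r=\det(xI-M')=0$. Moreover, $(\partial_s\sigma_n)(a)$ is the $(n-1)$-st elementary symmetric function of the $m$ coordinates of $b$. It equals $x$ for $n=m+1$ and vanishes for $n>m+1$. Since $qr-i+1=m+r-i$, we obtain
\begin{equation}\label{derivative}
(\partial_sF_r)(a;x)=-xC_{r-1}.
\end{equation}

We claim that $C_{r-1}\neq0$. The row vector $(C_1,\dots,C_{r-1},0)$ lies in the left kernel of $xI-M$. Thus $(C_1,\dots,C_{r-1})$ lies in the left kernel of $xI-M'$, which has dimension one. By Lemma \ref{cofactors}(a), we have $C_j\neq0$, so this vector spans the kernel. If $j=r-1$, we are done. If $j<r-1$, the cofactors of the entries in the $j$-th column of $xI-M'$ form another vector in the same kernel. Its last coordinate is nonzero by Lemma \ref{cofactors}(b), applied to $M'$. The claim follows.

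By \eqref{derivative} and Lemma \ref{doubleroot}(a), we have $\Psi_{r,s}(a)\neq0$. If $p$ is odd, then $(\partial_s\Delta_r)(a)\neq0$ by Lemma \ref{doubleroot}(b). If $p=2$, then \eqref{discspec} gives
\[
(\partial_m\Delta_r)(a)=\Delta_{r-1}(b)\,(\partial_mG)(b),
\]
which is nonzero because $u_j$ is a simple root of $G$. In both cases $a$ is ordinary.
\end{proof}

\begin{lemma}\label{symmetryofG}
Every irreducible factor of $G$ in $k[t_1,\dots,t_m]$ is fixed by $S_m$. In particular, it involves $t_m$.
\end{lemma}
\begin{proof}
By Lemma \ref{rootsofG}, the ratios of the norms of consecutive coefficients of $G$, as a polynomial in $t_m$, are the numbers $d_j/\rho$. The Gauss norm of a polynomial depends continuously on the radii, so we may let all the $\rho_i$ tend to $2$. For the resulting norm, the roots of $G$ have the distinct absolute values $2^{(q-1)j+2-m}$, where $1\leq j\leq r-1$. This norm on $k(t_1,\dots,t_{m-1})$ is invariant under $S_{m-1}$.

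Let $E$ be an irreducible factor of $G$ which involves $t_m$, and let $\gamma\in S_{m-1}$. Then $E$ and $\gamma E$ both divide $G$ and have the same Newton polygon. As $G$ has at most one root of any given absolute value, they have a common root, and so $\gamma$ fixes $E$. By the symmetry of $G$, an irreducible factor involving $t_i$ is fixed by the stabilizer of $i$ in $S_m$. Any two such stabilizers generate $S_m$, since $m\geq3$.

It remains to exclude a factor $t_i-c$ with $c\in k$. If there were one, then both $t_{m}-c$ and $t_{m-1}-c$ would divide $G$. Lemma \ref{rootsofG} shows that $c\neq0$. For the original radii, the point $b=(t_1,\dots,t_{m-2},c,0)$ is then admissible for $M_{r-1}$, of length $m-1$. Lemma \ref{minors}(b) gives $G(b)=\pm\det M_{r-1}(b)\neq0$, which is a contradiction.
\end{proof}

\subsection{Simple Branching}

\begin{proposition}\label{induction}
For all $r\geq1$, the polynomial $\Delta_r$ is nonzero. Each of its irreducible factors in $k[\bt]$ is fixed by $S_s$ and vanishes at an ordinary zero of $\Delta_r$.
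\end{proposition}
\begin{proof}
We use induction on $r$. Since $\Delta_1=1$, we may assume that $r\geq2$. Take a Gauss norm with radii $\rho_1>\dots>\rho_s>1$. The points $(t_1,\dots,t_s)$ and $(t_1,\dots,t_m,0,\dots,0)$ are admissible for $M_r$, and they give the same numbers $d_1<\dots<d_r$. By Lemma \ref{minors}(c),
\[
\dnorm{\Delta_r}=\dnorm{\Delta_r^0}=\prod_{j=1}^rd_j^{\,\kappa(j-1)}>1.
\]
In particular $\Delta_r\neq0$. The norm is multiplicative, and $\dnorm{P^0}\leq\dnorm{P}$ for every polynomial $P$. Hence every irreducible factor $D$ of $\Delta_r$ satisfies $\dnorm{D^0}=\dnorm{D}>1$, so that $D^0$ is not constant.

Fix $D$, and let $E$ be an irreducible factor of $D^0$. We claim that $E$ is fixed by $S_m$ and has a zero $b$ for which $(b,0)$ is an ordinary zero of $\Delta_r$.

Suppose first that $E$ divides $G$. By Lemma \ref{symmetryofG}, it is fixed by $S_m$ and involves $t_m$. Thus it vanishes at one of the points in Proposition \ref{nodes}, and the claim holds.

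Suppose next that $E$ does not divide $G$. Then it divides $\Delta_{r-1}$ by \eqref{discspec}. By the induction hypothesis, $E$ is fixed by $S_m$, and the generic point $b$ of the hypersurface $E=0$ is an ordinary zero of $\Delta_{r-1}$. Let $x$ be the double root of $F_{r-1}(b;X)$. Since $G(b)\neq0$, the additional root $\pi(b)$ of $F_r(b,0;X)$ is simple. For $i\leq m$, equations \eqref{block} and \eqref{discspec} give
\begin{align*}
(\partial_iF_r)(b,0;x)&=(x-\pi(b))\,(\partial_iF_{r-1})(b;x),\\
(\partial_i\Delta_r)(b,0)&=G(b)^\kappa\,(\partial_i\Delta_{r-1})(b).
\end{align*}
By Lemma \ref{doubleroot}(a), the point $(b,0)$ is ordinary. This proves the claim.

It follows that $D$ vanishes at an ordinary zero. It also follows that $D$ is the only irreducible factor of $\Delta_r$ whose specialization is divisible by $E$. Since $S_m$ fixes $E$, it fixes $D$. Therefore the kernel of the action of $S_s$ on the irreducible factors of $\Delta_r$ contains $S_m$. A normal subgroup of $S_s$ which contains a transposition is all of $S_s$, and the proof is complete.
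\end{proof}

\begin{theorem}\label{branching}
Let $r\geq2$. Then $\Delta_r$ has positive degree in every variable, and it is relatively prime to $\Psi_{r,1}\,\partial_1\Delta_r$ in $k[\bt]$.
\end{theorem}
\begin{proof}
The polynomial $\Delta_r$ is symmetric, and we saw above that it is not constant. Let $D$ be one of its irreducible factors. By Proposition \ref{induction}, there are $i$ and $i'$ such that $D$ divides neither $\Psi_{r,i}$ nor $\partial_{i'}\Delta_r$. Since $D$ is fixed by $S_s$, it divides neither $\Psi_{r,1}$ nor $\partial_1\Delta_r$.
\end{proof}

\section{Galois Groups}
\subsection{The Polynomials $B_N$}
Let $N=q^{e_1}+\dots+q^{e_s}$, and assume that
\begin{equation}\label{gaps}
q^{e_{i+1}-e_i}\geq8r^4\qquad\text{for }1\leq i<s.
\end{equation}
For $P\in k[\bt]$, we write $P_N:=P(\theta^{q^{e_1}},\dots,\theta^{q^{e_s}})\in k[\theta]$. The point $(\theta^{q^{e_s}},\dots,\theta^{q^{e_1}})$ is admissible for $M_r$ with respect to any extension of the absolute value $q^{\deg_\theta}$. By Lemmas \ref{charpoly} and \ref{minors}(c), the roots $y_1,\dots,y_r$ of $B_N$ can be numbered so that
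\begin{equation}\label{rootdegrees}
\deg_\theta y_j=\sum_{i=s-(q-1)j}^{s}q^{e_i}.
\end{equation}
In particular, $B_N$ is separable, and $\deg_\theta(y_j-y_l)>q^{e_s}$ whenever $j\neq l$.

\begin{theorem}\label{special}
If \eqref{gaps} holds, then the Galois group of $B_N$ over $k(\theta)$ is $S_r$. The same is therefore true over $K$.
\end{theorem}
\begin{proof}
We may assume that $r\geq2$. Replacing $\theta$ by $\theta^{q}$ is a purely inseparable base change, which does not alter the Galois group. So we may also assume that $e_1=0$. Then $\theta^{q^{e_i}}$ has derivative zero for $i\geq2$, and therefore
\begin{equation}\label{chain}
\frac{d}{d\theta}P_N=(\partial_1P)_N\qquad\text{for all }P\in k[\bt].
\end{equation}

Write $\Delta:=\Delta_r$ and $\Psi:=\Psi_{r,1}$, and consider the resultant
\[
h:=\Res_{t_s}(\Delta,\Psi\,\partial_1\Delta)\in k[t_1,\dots,t_{s-1}].
\]
By Theorem \ref{branching}, it is a nonzero element of the ideal $(\Delta,\Psi\,\partial_1\Delta)$. By \eqref{degrees}, its degree in each variable is at most $4r^4$. Condition \eqref{gaps} now shows that distinct monomials of $h$ specialize to distinct powers of $\theta$. Hence $h_N\neq0$, and
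\begin{equation}\label{degreeh}
\deg_\theta h_N\leq4r^4\sum_{i<s}q^{e_i}<8r^4q^{e_{s-1}}\leq q^{e_s}.
\end{equation}

Let $\Gamma\subset S_r$ be the Galois group of $B_N$ over $k(\theta)$. Write $j\sim l$ if $j=l$ or if the transposition $(j\ l)$ belongs to $\Gamma$. This is an equivalence relation preserved by $\Gamma$, and it suffices to prove that there is only one class. Suppose that there are at least two, and put
\[
R:=\prod_{j\not\sim l}(y_j-y_l),
\]
where the product runs over ordered pairs. Both $R$ and the product over the remaining pairs $j\neq l$ are integral over $k[\theta]$ and fixed by $\Gamma$. Thus $R$ belongs to $k[\theta]$ and divides the discriminant of $B_N$, so it divides $\Delta_N^2$. By \eqref{rootdegrees},
\begin{equation}\label{degreeR}
\deg_\theta R>2q^{e_s}.
\end{equation}

Let $c\in k$ be a zero of $R$. Then $\Delta_N(c)=0$, and we claim that $\Psi_N(c)=0$. If not, Lemma \ref{doubleroot}(a) and \eqref{chain} show that the reduction of $B_N$ at $\theta=c$ has one double root $x$ and $r-2$ simple roots, and that $\partial B_N/\partial\theta$ does not vanish at $(c,x)$. By Hensel's lemma, $B_N$ factors over $k[[\theta-c]]$ into $r-2$ linear factors and a quadratic factor. The latter is an Eisenstein polynomial in $X-x$, and it is separable because $B_N$ is separable. Choose a place of the splitting field above $c$. Its decomposition group is then generated by the transposition of the only two roots which are congruent at this place. These two roots are equivalent, so $R(c)\neq0$. This contradiction proves the claim.

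Put $n:=\ord_c\Delta_N$. By \eqref{chain}, we have $\ord_c(\partial_1\Delta)_N\geq n-1$. Together with the claim, this gives $\ord_c(\Psi\,\partial_1\Delta)_N\geq n$. Since $h\in(\Delta,\Psi\,\partial_1\Delta)$, we conclude that
\[
\ord_cR\leq2n\leq2\ord_ch_N.
\]
Summing over the zeros of $R$ yields $\deg_\theta R\leq2\deg_\theta h_N$. This contradicts \eqref{degreeh} and \eqref{degreeR}.
\end{proof}

\begin{corollary}\label{exceptional}
If \eqref{gaps} holds, then the exceptional zeros of $\mathcal{L}_N$ are $y_1,\dots,y_r$. They generate a Galois extension of $K$ with group $S_r$ and constant field $\FF_q$.
\end{corollary}
\begin{proof}
Since $\lambda^{s-1}=(-\theta)^{r+1}$, we can rewrite \eqref{defB} as a product formula for $L_s$ in $\FF_q[\bt][[1/\theta]]$. Replacing first $\theta$ by $x$ and then $t_i$ by $\theta^{q^{e_i}}$ gives
\[
\mathcal{L}_N(x)=x^{-r}B_N(x)\prod_{j\geq1}(1-x^{1-q^j})^{-1}\prod_{i=1}^s\prod_{j\geq0}\Big(1-\frac{\theta^{q^{e_i}}}{x^{q^j}}\Big).
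\]
The products converge for $|x|_\infty>1$ and vanish there only at trivial zeros. By \eqref{rootdegrees}, the degree of each $y_j$ is positive and is not a power of $q$. Hence the $y_j$ are exactly the exceptional zeros. The last assertion follows from Theorem \ref{special}.
\end{proof}

\subsection{The Polynomials $\BB_s$ and Class Modules}

\begin{theorem}\label{generic}
The polynomial $\BB_s$ is irreducible in $k[\bt,\theta]$. As a polynomial in $\theta$, it is separable, and its Galois group over $k(\bt)$ is $S_r$.
\end{theorem}
\begin{proof}
Separability follows from $\Delta_r\neq0$. Choose $N$ with $e_1=0$ satisfying \eqref{gaps}. The map $P\mapsto P_N$ is a surjection $k[\bt]\to k[\theta]$, and it sends the monic polynomial $F_r$ to the separable polynomial $B_N$. The Galois group of $B_N$ over $k(\theta)$ therefore embeds, as a decomposition group, in the Galois group of $F_r$ over $k(\bt)$. The latter is $S_r$ by Theorem \ref{special}. In particular, $F_r$ is irreducible over $k(\bt)$. Since it is monic, it is irreducible in $k[\bt,X]$.
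\end{proof}

\begin{corollary}\label{classmodule}
The $\FF_q(\bt)[\theta]$-module $H_s\otimes_{\FF_q[\bt]}\FF_q(\bt)$ is simple. The ring $\mathcal{R}:=A[\bt]/(\BB_s)$ is a normal domain, and it equals $\End_{A[\bt]}(H_s)$.
\end{corollary}
\begin{proof}
By Theorems \ref{classformula} and \ref{generic}, the characteristic polynomial of $\phi_\theta$ is irreducible. This gives the first assertion and shows that $\mathcal{R}$ is a domain.

If $r=1$, then $\mathcal{R}=\FF_q[\bt]$ is normal. Let $r\geq2$. By Lemma \ref{doubleroot}(a), the singular points of the hypersurface $\BB_s=0$ lie above the locus $\Delta_r=\Psi_{r,1}=0$. This locus has codimension at least two by Theorem \ref{branching}. Since $\mathcal{R}$ is finite over $\FF_q[\bt]$, it is regular in codimension one. Being a hypersurface ring, it is normal by Serre's criterion.

By the Cayley--Hamilton theorem, $H_s$ is an $\mathcal{R}$-module. It embeds in $H_s\otimes\FF_q(\bt)$, which has dimension one over the fraction field of $\mathcal{R}$. Hence $\End_{A[\bt]}(H_s)$ is a subring of this field which contains $\mathcal{R}$ and is finite over it. By normality, it equals $\mathcal{R}$.
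\end{proof}

\begin{remark}
Theorem \ref{generic} and Corollary \ref{classmodule} hold without exception. Theorem \ref{special}, on the other hand, uses \eqref{gaps} twice: to show that $h_N\neq0$, and to bound its degree. Our argument does not determine the Galois group of $B_N$ when the nonzero digits of $N$ are close together or larger than $1$, and we leave that case open.
\end{remark}

\end{document}
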